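\documentclass{amsart}
\usepackage{amsmath,amssymb,esint,a4wide,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of global maximal regularity]{A Short Proof of Global Maximal Regularity for Equations with Degenerate Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matrix weight; $p$-Laplacian; Lipschitz domain; Gurov--Reshetnyak lemma}
\subjclass[2020]{35J92, 35J70, 35B65, 42B25}

\begin{document}

\begin{abstract}
Balci, Byun, Diening and Lee obtained global $L^q$ gradient estimates for linear and $p$-Laplace equations with a degenerate matrix weight. They assume that the BMO seminorm of the logarithm of the weight and the local Lipschitz constant of the boundary are at most $\delta/q$. We give a short proof of their theorems with the same sharp dependence on $q$. A single decay estimate shows that, up to a data term, the measure of a level set of the weighted gradient is halved when the level grows by a factor $1+c\delta/q$. Integration over the levels gives the result. The proof needs no sharp maximal function, no localized equation, no shifted N-functions and no a priori $L^q$ assumption.
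\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{eq:plap}
\begin{aligned}
-\divergence\big(|\bbM\nabla u|^{p-2}\bbM^2\nabla u\big)&=-\divergence\big(|\bbM F|^{p-2}\bbM^2F\big)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
for $1<p<\infty$ in a bounded domain $\Omega\subset\R^n$, $n\ge2$. For $p=2$ and $\bbA:=\bbM^2$ it becomes the linear problem
\begin{equation}\label{eq:lap}
-\divergence(\bbA\nabla u)=-\divergence(\bbA F)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
The weight $\bbM\colon\R^n\to\R^{n\times n}$ takes symmetric positive definite values. Its spectral norm $\omega:=|\bbM|$ may approach zero or infinity, but we require
\begin{equation}\label{eq:M}
|\bbM(x)|\,|\bbM(x)^{-1}|\le\Lambda\qquad(x\in\R^n).
\end{equation}
Thus $\Lambda^{-1}\omega|\xi|\le|\bbM\xi|\le\omega|\xi|$. We write $F\in L^q_\omega$ if $\omega F\in L^q$, and $W^{1,p}_{0,\omega}(D)$ denotes the set of $\varphi\in W^{1,1}_0(D)$ with $\varphi,\nabla\varphi\in L^p_\omega(D)$. Put
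\[
A(\xi):=|\xi|^{p-2}\xi,\qquad V(\xi):=|\xi|^{\frac{p-2}{2}}\xi .
\]
A weak solution of \eqref{eq:plap} is a function $u\in W^{1,p}_{0,\omega}(\Omega)$ with
\begin{equation}\label{eq:weak}
\int_\Omega A(\bbM\nabla u)\cdot\bbM\nabla\varphi\,dx=\int_\Omega A(\bbM F)\cdot\bbM\nabla\varphi\,dx
\qquad\text{for all }\varphi\in W^{1,p}_{0,\omega}(\Omega).
\end{equation}
When $p=2$ and $F\in L^q_\omega$ with $q<2$, we only require this for those $\varphi$ with $\nabla\varphi\in L^{q'}_\omega$, so that the right-hand side is defined. The estimate in question is
\begin{equation}\label{eq:CZ}
\int_\Omega(|\nabla u|\,\omega)^q\,dx\le C\int_\Omega(|F|\,\omega)^q\,dx .
\end{equation}

We begin with earlier work on the linear case. For measurable uniformly elliptic coefficients, Meyers \cite{Mey63} showed that gradient estimates hold for $q$ near $2$ and can fail for large $q$. Every $q$ can be reached if the coefficients are in VMO \cite{DiF96} or have small BMO seminorm \cite{BW04}. Cao, Mengesha and Phan \cite{CMP18} allowed degenerate coefficients and treated the weight as a measure.

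For the $p$-Laplacian the theory starts with Iwaniec \cite{Iwa83}. See \cite{CP98} for the perturbation method and \cite{KZ01} for boundary estimates with VMO coefficients. Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP22} proved the interior version of \eqref{eq:CZ} when the BMO seminorm of $\log\bbM$ is at most $\delta/q$. Balci, Byun, Diening and Lee \cite{BBDL23} obtained the global version under the following two conditions.

\begin{definition}
The domain $\Omega$ is \emph{$(\eps,R)$-Lipschitz}, where $0\le\eps\le\frac1{2n}$, if every $x_0\in\partial\Omega$ is the origin of orthonormal coordinates $y=(y',y_n)$ in which
\[
\Omega\cap B_R(x_0)=\{y\in B_R(x_0):y_n>\psi(y')\}
\]
for a Lipschitz function $\psi\colon\R^{n-1}\to\R$ with $\|\nabla\psi\|_\infty\le\eps$.
\end{definition}

\begin{definition}
The function $\log\bbM$ is \emph{$(\eps,R)$-vanishing} if $\fint_B|\log\bbM-\mean{\log\bbM}_B|\,dx\le\eps$ for all balls $B\subset\R^n$ of radius at most $R$. Here $\mean{\cdot}_B$ is the mean value over $B$.
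\end{definition}

The main results of \cite{BBDL23} read as follows.

\begin{theorem}[Linear case]\label{thm:lin}
There is $\delta=\delta(n,\Lambda)\in(0,\frac12)$ with the following property. Let $1<q<\infty$ and $\eps=\delta\min\{\frac1q,1-\frac1q\}$. Assume \eqref{eq:M}, and suppose that $\log\bbA$ is $(\eps,R)$-vanishing and $\Omega$ is $(\eps,R)$-Lipschitz for some $R>0$. If $F\in L^q_\omega(\Omega)$, then a weak solution $u$ of \eqref{eq:lap} satisfies $\nabla u\in L^q_\omega(\Omega)$ and \eqref{eq:CZ} with $C=C(n,\Lambda,q,|\Omega|/R^n)$.
\end{theorem}

\begin{theorem}[Non-linear case]\label{thm:nonlin}
There is $\delta=\delta(n,p,\Lambda)\in(0,\frac12)$ with the following property. Let $p\le q<\infty$ and $\eps=\delta/q$. Assume \eqref{eq:M}, and suppose that $\log\bbM$ is $(\eps,R)$-vanishing and $\Omega$ is $(\eps,R)$-Lipschitz for some $R>0$. If $F\in L^q_\omega(\Omega)$, then the weak solution $u$ of \eqref{eq:plap} satisfies $\nabla u\in L^q_\omega(\Omega)$ and \eqref{eq:CZ} with $C=C(n,p,\Lambda,q,|\Omega|/R^n)$.
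\end{theorem}

The difficulty is that $\delta$ must not depend on $q$. The usual level-set method compares levels $t$ and $Nt$ with a large $N$ and loses this feature. For that reason \cite{BDGP22,BBDL23} use the Fefferman--Stein inequality with a constant of order $q$. Later work returned to level sets of maximal functions to reach other function spaces \cite{NT25} and obstacle problems with variable exponent \cite{TBN26}. Interior estimates for measure data are proved in \cite{BLY26}. We are not aware of another proof of the two theorems with $\delta$ independent of $q$.

We show that level sets do give the sharp result if the two levels are close together. For $G=V(\bbM\nabla u)$ we prove
\begin{equation}\label{eq:intro}
|\{|G|>(1+c\eps)t\}|\le\tfrac12|\{|G|>t\}|+|\{f^*>t\}|\qquad(t>0),
\end{equation}
where $f^*$ is controlled by the data. This can be integrated against $t^{2q/p-1}\,dt$ as long as $(1+c\eps)^{2q/p}<2$, which explains the condition $\eps\le\delta/q$. Inequality \eqref{eq:intro} holds on all of $\Omega$ and for the energy solution itself, so neither localization nor approximation is needed.

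The ingredients have the following origins. Freezing $\bbM$ at its logarithmic mean, and aiming at an oscillation decay whose error is linear in $\eps$, are ideas of \cite{BDGP22,BBDL23}. Removing the data before freezing the coefficients is standard, see for example \cite{AM07}. Oscillations relative to $\Omega$, and their decay on half-balls by odd reflection, are used for $A(\nabla u)$ by Breit, Cianchi, Diening and Schwarzacher \cite{BCDS22}. The step to \eqref{eq:intro} is a variant of the Gurov--Reshetnyak lemma \cite{GR76,Iwa82,Boj85}. We select balls by the density of the level set, as Korenovskyy, Lerner and Stokolos do \cite{KLS02}, and combine this with an induction over scales of the kind used for potential estimates \cite{KM13}.

No result of \cite{BDGP22,BBDL23} is used in the proof. Besides textbook real analysis, including the John--Nirenberg inequality and Gehring's lemma, we quote only the interior regularity of ordinary $p$-harmonic functions (Theorem~\ref{thm:DSV}). The earlier proof relies on these results as well.

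Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:proof} proves both theorems. Section~\ref{sec:remarks} comments on the constants and on the earlier proof.

\section{Notation and Preliminary Results}\label{sec:prelim}

Constants $c,c_1,c_2$ and those implicit in $\lesssim$ and $\eqsim$ depend only on $n,p,\Lambda$. In particular they do not depend on $q$ or $\eps$. From now on we assume \eqref{eq:M} and
\begin{equation}\label{eq:H}
\log\bbM\text{ is $(\eps,R)$-vanishing},\qquad\Omega\text{ is $(\eps,R)$-Lipschitz},\qquad0<\eps\le\eps_0 .
\end{equation}
The number $\eps_0=\eps_0(n,p,\Lambda)\le\frac1{2n}$ will be decreased finitely many times. We put $R_0:=R/n$ and $\Omega_r(x):=\Omega\cap B_r(x)$, and $\lambda B$ is the concentric dilate of a ball $B$. We use the averaged norms and oscillations
\[
\|G\|_{s,D}:=\Big(\fint_D|G|^s\,dx\Big)^{1/s},\qquad
\osc(G,D):=\|G-\mean{G}_D\|_{2,D}=\min_{a\in\R^n}\|G-a\|_{2,D}.
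\]
The oscillation is a seminorm bounded by $\|G\|_{2,D}$, and
\begin{equation}\label{eq:osc}
\osc(G,D')\le(|D|/|D'|)^{1/2}\osc(G,D)\qquad\text{for }D'\subset D .
\end{equation}

\subsection{The Weight and its Logarithm}

For a ball $B$ let $\bbM_B:=\exp\mean{\log\bbM}_B$. The next lemma and the idea of its proof are from \cite{BDGP22}.

\begin{lemma}\label{lem:JN}
Let $1\le m<\infty$. If $\eps$ is small in terms of $n$ and $m$, then every ball $B$ of radius at most $R_0$ satisfies
\[
|\bbM_B|\,|\bbM_B^{-1}|\le\Lambda,\qquad
\|\bbM-\bbM_B\|_{m,B}\le C(n,m)\,\eps\,|\bbM_B|,\qquad
\|\omega^{\pm1}\|_{m,B}\le C(n,m)\,|\bbM_B|^{\pm1}.
\]
\end{lemma}

\begin{proof}
Put $X=\log\bbM$, $Y=\mean{X}_B$ and $d=|X-Y|$. The largest eigenvalue $\mu(X)=\log|e^X|$ is a convex, $1$-Lipschitz function of the symmetric matrix $X$. Since $\mu(X)+\mu(-X)\le\log\Lambda$, Jensen's inequality gives the first claim. Moreover $e^{-d}\le\omega/|\bbM_B|\le e^d$, and so
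\[
|\bbM-\bbM_B|=\Big|\int_0^1e^{tX}(X-Y)e^{(1-t)Y}\,dt\Big|\le d\,e^d\,|\bbM_B| .
\]
The John--Nirenberg inequality \cite{JN61}, applied to the entries of $X$ on the cube circumscribed about $B$, gives $\fint_B e^{d/(K\eps)}\,dx\le K$ with $K=K(n)$. If $\eps\le1/(2mK)$, then both $e^{md}$ and $(d/\eps)^me^{md}$ are at most $C(n,m)e^{d/(K\eps)}$. The other two claims follow.
\end{proof}

We will use three values of $m$, each depending only on $n,p,\Lambda$, and we take $\eps_0$ small enough for all of them.

\subsection{Weighted Sobolev Spaces}

Let $\ell:=3npp'$ and $\frac1{p_j}:=\frac1p+\frac j\ell$. Then $1<p_2<p_1<p<p_{-1}<\infty$ and $\frac1{p_2}-\frac1{p_{-1}}<\frac1n$. Let $B$ be a ball of radius $\varrho\le R_0$. Suppose that $\varphi\in W^{1,1}(B)$ has mean zero or vanishes on a set of measure $\gtrsim|B|$. H\"older's inequality, the unweighted Sobolev--Poincar\'e inequality and Lemma~\ref{lem:JN} give
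\begin{equation}\label{eq:SP}
\begin{split}
\|\omega\varphi\|_{p,B}&\le\|\omega\|_{\ell,B}\|\varphi\|_{p_{-1},B}
\lesssim\varrho\,\|\omega\|_{\ell,B}\|\nabla\varphi\|_{p_2,B}\\
&\le\varrho\,\|\omega\|_{\ell,B}\|\omega^{-1}\|_{\ell,B}\|\omega\nabla\varphi\|_{p_1,B}
\lesssim\varrho\,\|\omega\nabla\varphi\|_{p_1,B}.
\end{split}
\end{equation}

Let $D\subset\Omega$ be open. Since $\omega^{\pm1}\in L^\ell_{\rm loc}(\R^n)$, the same computation on a large ball shows that $\varphi\in W^{1,1}_0(D)$ lies in $W^{1,p}_{0,\omega}(D)$ as soon as $\nabla\varphi\in L^p_\omega$. Also $L^p_\omega(D)$ embeds in $L^1(D)$. Hence $\varphi\mapsto\bbM\nabla\varphi$ identifies $W^{1,p}_{0,\omega}(D)$ with a closed subspace of $L^p(D;\R^n)$, and the Dirichlet problems below have unique solutions by the direct method. For $F\in L^p_\omega(\Omega)$, the choice $\varphi=u$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:energy}
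\|\bbM\nabla u\|_{L^p(\Omega)}\le\|\bbM F\|_{L^p(\Omega)}.
\end{equation}

\subsection{Parametrization of the Boundary}

Let $x\in\Omega$ and $0<r\le R_0$. In suitable orthonormal coordinates with origin $x$,
\begin{equation}\label{eq:graph}
\Omega_r(x)=\{y\in B_r(0):y_n>\psi(y')\},\qquad\psi(0)<0,\qquad\|\nabla\psi\|_\infty\le\eps .
\end{equation}
Indeed, if $B_r(x)\subset\Omega$ we take $\psi\equiv-r$. Otherwise $B_r(x)\subset B_R(x_0)$ for some $x_0\in\partial\Omega$. The regions above and below the graph contain a vertical cone of fixed aperture at each of their points. Therefore
\begin{equation}\label{eq:density}
|\Omega_r(x)|\eqsim r^n,\qquad\text{and}\qquad
|B_\varrho(z)\setminus\Omega|\gtrsim\varrho^n\quad\text{if }z\notin\Omega,\ B_\varrho(z)\subset B_r(x).
\end{equation}

\subsection{Classical Estimates}

For $P,Q\in\R^n$ we have the elementary inequalities (see e.g.\ \cite{DE08})
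\begin{equation}\label{eq:AV}
\begin{gathered}
(A(P)-A(Q))\cdot(P-Q)\eqsim|V(P)-V(Q)|^2\eqsim(|P|+|Q|)^{p-2}|P-Q|^2,\\
|A(P)-A(Q)|\lesssim(|P|+|Q|)^{p-2}|P-Q|.
\end{gathered}
\end{equation}
The following form of Gehring's lemma is obtained from the version for cubes in \cite[Theorem~6.6]{Giu03} by a finite covering.

\begin{lemma}[Gehring]\label{lem:gehring}
Let $B$ be a ball, $1\le p_1<p$ and $g\in L^p(B)$. Suppose that $\|g\|_{p,B'}\le K\|g\|_{p_1,3B'}$ for all balls $B'$ with $3B'\subset B$. Then $\|g\|_{s_0,\frac12B}\le C\|g\|_{p,B}$, where $s_0>p$ and $C$ depend only on $n,p,p_1,K$.
\end{lemma}

A function $h\in W^{1,p}(D)$ is \emph{$p$-harmonic} if $\divergence A(\nabla h)=0$ weakly in $D$.

\begin{theorem}[{\cite[Theorem~6.4]{DSV09}}]\label{thm:DSV}
There are $\alpha,C>0$, depending only on $n$ and $p$, such that every $p$-harmonic function $h$ on a ball $B$ satisfies
\[
\osc(V(\nabla h),\lambda B)\le C\lambda^\alpha\osc(V(\nabla h),B)\qquad(0<\lambda\le1).
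\]
\end{theorem}

\section{Global Maximal Regularity Estimates}\label{sec:proof}

Let $u$ be the weak solution of \eqref{eq:plap} with $F\in L^p_\omega(\Omega)$, and put
\[
G:=V(\bbM\nabla u),\qquad f:=\eps^{-p'}|\bbM F|^{p/2}.
\]
Both functions lie in $L^2(\Omega)$. In Sections~\ref{ssec:RH}--\ref{ssec:decay} we fix $x\in\Omega$ and $0<r\le R_0$. The problem is invariant under rigid motions, so we use the coordinates \eqref{eq:graph} and omit the center $x=0$ from the notation. Replacing $(\bbM,u,F)$ by $(\bbM/\tau,\tau u,\tau F)$ with $\tau>0$ changes neither the hypotheses nor $G$ and $f$. We may therefore assume that
\[
\bbM_0:=\bbM_{B_r}\quad\text{satisfies}\quad|\bbM_0|=1,\quad|\bbM_0^{-1}|\le\Lambda .
\]
Let $v$ minimize $\int_{\Omega_r}|\bbM\nabla v|^p\,dy$ in $u+W^{1,p}_{0,\omega}(\Omega_r)$. Then
\begin{equation}\label{eq:v}
\|\bbM\nabla v\|_{p,\Omega_r}\le\|\bbM\nabla u\|_{p,\Omega_r},\qquad
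\int_{\Omega_r}A(\bbM\nabla v)\cdot\bbM\nabla\varphi\,dy=0\quad\text{for }\varphi\in W^{1,p}_{0,\omega}(\Omega_r).
\end{equation}
Extended by zero to $B_r\setminus\Omega$, the function $v$ belongs to $W^{1,1}(B_r)$.

\subsection{Caccioppoli and Reverse H\"older Inequalities}\label{ssec:RH}

\begin{lemma}[Higher integrability]\label{lem:HI}
There is $s=s(n,p,\Lambda)>p$ such that $\|\nabla v\|_{s,B_{r/2}}^{p/2}\lesssim\|G\|_{2,\Omega_r}$.
\end{lemma}

\begin{proof}
Let $B'$ be a ball of radius $\varrho$ with $3B'\subset B_r$. Put $k=\mean{v}_{3B'}$ if $2B'\subset\Omega$, and $k=0$ otherwise. In the second case $v$ vanishes on a fixed portion of $3B'$ by \eqref{eq:density}. So \eqref{eq:SP} applies to $v-k$ on $3B'$ in both cases.

Take $\eta\in C_c^\infty(2B')$ with $0\le\eta\le1$, $\eta=1$ on $B'$ and $|\nabla\eta|\lesssim1/\varrho$. The function $\eta^p(v-k)$ is admissible in \eqref{eq:v} and gives
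\[
\int|\eta\bbM\nabla v|^p\,dy\le p\int|\eta\bbM\nabla v|^{p-1}\,\omega\,|v-k|\,|\nabla\eta|\,dy .
\]
By H\"older's inequality and \eqref{eq:SP},
\[
\|\omega\nabla v\|_{p,B'}\lesssim\varrho^{-1}\|\omega(v-k)\|_{p,3B'}\lesssim\|\omega\nabla v\|_{p_1,3B'} .
\]
Let $s_0>p$ be the exponent from Lemma~\ref{lem:gehring}. Put $s=\frac12(p+s_0)$ and $\frac1m=\frac1s-\frac1{s_0}$. Lemmas~\ref{lem:JN} and~\ref{lem:gehring} and \eqref{eq:v} yield
\[
\|\nabla v\|_{s,B_{r/2}}\le\|\omega^{-1}\|_{m,B_{r/2}}\|\omega\nabla v\|_{s_0,B_{r/2}}
\lesssim\|\bbM\nabla u\|_{p,\Omega_r}=\|G\|_{2,\Omega_r}^{2/p}.\qedhere
\]
\end{proof}

\subsection{Comparison Estimates}

We first compare $u$ with $v$. Testing \eqref{eq:weak} and \eqref{eq:v} with $u-v$ and using \eqref{eq:AV}, we get
\begin{equation}\label{eq:comp}
\begin{split}
\|G-V(\bbM\nabla v)\|_{2,\Omega_r}^2&\lesssim\fint_{\Omega_r}A(\bbM F)\cdot\bbM\nabla(u-v)\,dy
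\le2\|\bbM F\|_{p,\Omega_r}^{p-1}\|\bbM\nabla u\|_{p,\Omega_r}\\
&=2\eps^2\|f\|_{2,\Omega_r}^{2/p'}\|G\|_{2,\Omega_r}^{2/p}
\le2\eps^2\big(\|G\|_{2,\Omega_r}+\|f\|_{2,\Omega_r}\big)^2 .
\end{split}
\end{equation}
After a change of variables, the weight and the boundary will both be encoded in one matrix field $S$ close to the identity $I$. The next lemma compares the resulting equation with the $p$-Laplace equation.

\begin{lemma}[Comparison with a $p$-harmonic function]\label{lem:comp}
Let $D$ be a bounded open set, $s>p$ and $\frac2m=(p-1)(\frac1p-\frac1s)$. Let $S\colon D\to\R^{n\times n}$ be measurable with $b:=|S-I|(1+|S|)^p\in L^m(D)$. Suppose that $w\in W^{1,s}(D)$ satisfies $\divergence(S^TA(S\nabla w))=0$ in the sense of distributions. Then the $p$-harmonic function $h\in w+W^{1,p}_0(D)$ satisfies
\[
\|V(S\nabla w)-V(\nabla h)\|_{2,D}\lesssim\|b\|_{m,D}\|\nabla w\|_{s,D}^{p/2}.
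\]
\end{lemma}

\begin{proof}
Write $P=\nabla w$ and $Q=\nabla h$. Since $|SP-P|\le|S-I|(|P|+|SP|)$, \eqref{eq:AV} gives
\begin{equation}\label{eq:SP-P}
|V(SP)-V(P)|\lesssim b|P|^{p/2},\qquad|S^TA(SP)-A(P)|\lesssim b|P|^{p-1}.
\end{equation}
As $h$ is a minimizer, $\|Q\|_{p,D}\le\|P\|_{p,D}\le\|P\|_{s,D}$. H\"older's inequality with exponents $\frac m2,\frac s{p-1},p$ shows
\[
J:=\fint_Db^2|P|^{p-1}(|P|+|Q|)\,dz\le2\|b\|_{m,D}^2\|P\|_{s,D}^p .
\]
Similarly $b|P|^{p-1}\in L^{p'}(D)$. Hence $S^TA(SP)\in L^{p'}(D)$, and by density both equations can be tested with $w-h$. By \eqref{eq:AV} and \eqref{eq:SP-P},
\begin{align*}
\|V(P)-V(Q)\|_{2,D}^2&\lesssim\fint_D\big(A(P)-S^TA(SP)\big)\cdot(P-Q)\,dz\\
&\lesssim\fint_Db\,|P|^{\frac{p-1}2}(|P|+|Q|)^{\frac{p-1}2}|P-Q|\,dz
\lesssim J^{1/2}\,\|V(P)-V(Q)\|_{2,D}.
\end{align*}
The last step is the Cauchy--Schwarz inequality together with \eqref{eq:AV}. Thus $\|V(P)-V(Q)\|_{2,D}^2\lesssim J$. By \eqref{eq:SP-P} also $\|V(SP)-V(P)\|_{2,D}^2\lesssim J$, and the claim follows.
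\end{proof}

\subsection{Decay Estimates}\label{ssec:decay}

We extend Theorem~\ref{thm:DSV} to a flat boundary by odd reflection, cf.\ \cite{Mar81,BCDS22}. Reflection changes the sign of the tangential part of $V(\nabla h)$, so the mean of that part has to be controlled by the oscillation.

\begin{lemma}[Decay in a half-space]\label{lem:half}
Let $H$ be an open half-space containing $0$, and put $D_\varrho:=H\cap B_\varrho$. If $h$ is $p$-harmonic in $D_\varrho$ and has zero trace on $\partial H\cap B_\varrho$, then
\[
\osc(V(\nabla h),D_{\lambda\varrho})\lesssim\lambda^\alpha\osc(V(\nabla h),D_\varrho)\qquad(0<\lambda\le\tfrac12).
\]
\end{lemma}

\begin{proof}
We may assume $\varrho=1$ and $H=\{z_n>-d\}$ with $d>0$. If $d\ge\frac12$, apply Theorem~\ref{thm:DSV} on $B_{1/2}\subset D_1$ and use \eqref{eq:osc}.

Let $d<\frac12$, and let $z^*$ be the mirror image of $z$ in $\partial H$. If $z\in B_1\setminus\overline H$, then $z^*\in D_1$, and we set $h(z):=-h(z^*)$. The extension is $p$-harmonic in $B_1$: testing it with $\zeta\in C_c^\infty(B_1)$ amounts to testing $h$ in $D_1$ with $\zeta(z)-\zeta(z^*)$, which vanishes on $\partial D_1$. Put
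\[
a=(a',a_n):=\mean{V(\nabla h)}_{D_1},\qquad\sigma:=\osc(V(\nabla h),D_1).
\]
The function $|V(\nabla h)-(0,a_n)|$ takes the same value at $z$ and $z^*$. So \eqref{eq:osc} and Theorem~\ref{thm:DSV} give
\[
\osc(V(\nabla h),D_\lambda)\lesssim\lambda^\alpha\osc(V(\nabla h),B_1)
\lesssim\lambda^\alpha\|V(\nabla h)-(0,a_n)\|_{2,D_1}\le\lambda^\alpha(\sigma+|a'|).
\]

It remains to show $|a'|\lesssim\sigma$. This is trivial if $a=0$. Otherwise we multiply $h$ by a constant to get $|a|=1$, so that $V(a)=a$. Distinguishing $|P|\le2$ and $|P|>2$ in \eqref{eq:AV}, we find
\[
|P-a|\lesssim|V(P)-a|+|V(P)-a|^2\qquad(P\in\R^n).
\]
Let $\Gamma$ be the flat face of the half-ball $H\cap B_{1/2}((0,-d))\subset D_1$. On $\Gamma$ the function $a\cdot z-h(z)$ equals $a'\cdot z'$ plus a constant. The trace and Poincar\'e inequalities on this half-ball give
\[
|a'|\lesssim\inf_{k\in\R}\int_\Gamma|a'\cdot z'-k|\,dz'\lesssim\int_{D_1}|\nabla h-a|\,dz\lesssim\sigma+\sigma^2 .
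\]
Since also $|a'|\le1$, we conclude $|a'|\lesssim\sigma$.
\end{proof}

\begin{proposition}[Decay estimate]\label{prop:decay}
There are $\lambda\in(0,\frac1{16}]$ and $c_1>0$, depending only on $n,p,\Lambda$, such that for all $x\in\Omega$ and $0<r\le R_0$
\begin{equation}\label{eq:decay}
\osc(G,\Omega_{\lambda r}(x))\le\tfrac14\osc(G,\Omega_r(x))+c_1\eps\big(\|G\|_{2,\Omega_r(x)}+\|f\|_{2,\Omega_r(x)}\big).
\end{equation}
\end{proposition}

\begin{proof}
We flatten the boundary and normalize $\bbM_0$ by one map. Put
\[
\Phi(y):=(y',y_n+\psi(y')-\psi(0)),\qquad\Psi(z):=\Phi(\bbM_0z),\qquad H:=\{z:(\bbM_0z)_n>\psi(0)\}.
\]
Then $0\in H$, and $\Psi$ is a bi-Lipschitz map of $\R^n$ which takes $H$ onto $\{y_n>\psi(y')\}$. Its Jacobian determinant is the constant $\det\bbM_0\eqsim1$, so it preserves mean values. The Jacobian matrix $T(z):=\Phi'(\bbM_0z)$ satisfies $|T^{\pm1}-I|\le\eps$, and therefore $|z|/(2\Lambda)\le|\Psi(z)|\le2|z|$. Let $D_\varrho=H\cap B_\varrho$, $D:=D_{r/4}$ and $0<\lambda\le1/(16\Lambda)$. Then
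\begin{equation}\label{eq:incl}
\Psi(D)\subset\Omega_{r/2},\qquad\Omega_{\lambda r}\subset\Psi(D_{2\Lambda\lambda r}),
\end{equation}
and in each inclusion the two sets have comparable measure by \eqref{eq:density}.

Let $w:=v\circ\Psi$ and $S:=(\bbM\circ\Psi)\,(T^{-1})^T\,\bbM_0^{-1}$. By Lemma~\ref{lem:HI}, $w\in W^{1,s}(B_{r/4})$. Since $w$ vanishes outside $H$, it has zero trace on $\partial H\cap B_{r/4}$. The chain rule gives
\[
S\nabla(\varphi\circ\Psi)=(\bbM\nabla\varphi)\circ\Psi .
\]
Taking $\varphi=\zeta\circ\Psi^{-1}$ with $\zeta\in C_c^\infty(D)$ in \eqref{eq:v}, we obtain $\divergence(S^TA(S\nabla w))=0$ in $D$. With $b$ and $m$ as in Lemma~\ref{lem:comp},
\[
|S-I|\le\Lambda\big(2|\bbM\circ\Psi-\bbM_0|+\eps\big),\qquad b\lesssim|S-I|+|S-I|^{p+1}.
\]
So Lemma~\ref{lem:JN} with exponent $(p+1)m$ gives $\|b\|_{m,D}\lesssim\eps$. Let $h\in w+W^{1,p}_0(D)$ be $p$-harmonic. Since $V(S\nabla w)=V(\bbM\nabla v)\circ\Psi$, estimate \eqref{eq:comp} and Lemmas~\ref{lem:comp} and~\ref{lem:HI} show
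\[
\|G\circ\Psi-V(\nabla h)\|_{2,D}\lesssim\eps N,\qquad N:=\|G\|_{2,\Omega_r}+\|f\|_{2,\Omega_r}.
\]
We use this twice, together with \eqref{eq:osc}, \eqref{eq:incl} and Lemma~\ref{lem:half}:
\begin{align*}
\osc(G,\Omega_{\lambda r})&\lesssim\osc(G\circ\Psi,D_{2\Lambda\lambda r})
\lesssim\lambda^\alpha\osc(V(\nabla h),D)+\lambda^{-n/2}\eps N\\
&\lesssim\lambda^\alpha\osc(G,\Omega_r)+\lambda^{-n/2}\eps N .
\end{align*}
The implicit constants do not depend on $\lambda$. Fixing $\lambda$ small proves \eqref{eq:decay}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonlin}}

From here on the equation enters only through \eqref{eq:decay} and \eqref{eq:energy}. We decrease $\eps_0$ a last time so that $\kappa:=c_1\eps\le\frac1{12}$, and define
\[
f^*(x):=\kappa^{-1}\|G\|_{2,\Omega_{R_0}(x)}+\sup_{0<r\le R_0}\|f\|_{2,\Omega_r(x)}\qquad(x\in\Omega).
\]
All level sets are taken in $\Omega$.

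\begin{proposition}[Level-set estimate]\label{prop:level}
There is $c_2=c_2(n,p,\Lambda)$ such that for all $t>0$
\begin{equation}\label{eq:level}
|\{|G|>(1+c_2\eps)t\}|\le\tfrac12|\{|G|>t\}|+|\{f^*>t\}| .
\end{equation}
\end{proposition}

\begin{proof}
Let $E:=\{|G|>t\}$, and let $E'$ be the set of density points $x\in E$ with $f^*(x)\le t$. Fix $x\in E'$ and put
\[
U_j:=\Omega_{\lambda^jR_0}(x),\qquad\sigma_j:=\osc(G,U_j)\qquad(j\ge0).
\]
Since $x$ is a density point, there is a first index $k$ with $|E\cap U_k|>\frac12|U_k|$. We have $\sigma_0\le\|G\|_{2,U_0}\le\kappa t$. In particular $|E\cap U_0|\le\kappa^2|U_0|$, so $k\ge1$.

Let $j<k$. On at least half of $U_j$ we have $|G|\le t$ and hence $|G-\mean{G}_{U_j}|\ge|\mean{G}_{U_j}|-t$. It follows that $|\mean{G}_{U_j}|\le t+2\sigma_j$, and so
\begin{equation}\label{eq:median}
\|(|G|-t)_+\|_{2,U_j}\le3\sigma_j,\qquad\|G\|_{2,U_j}\le t+3\sigma_j .
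\end{equation}
Now \eqref{eq:decay} gives
\[
\sigma_{j+1}\le\tfrac14\sigma_j+\kappa(2t+3\sigma_j)\le\tfrac12\sigma_j+2\kappa t .
\]
By induction, $\sigma_j\le4\kappa t$ for all $j\le k$.

Let $B^x:=B_{\lambda^kR_0}(x)$. Then $\Omega\cap5B^x\subset U_{k-1}$, and $|U_{k-1}|\lesssim|U_k|\le2|E\cap B^x|$ by \eqref{eq:density}. Thus \eqref{eq:median} with $j=k-1$ gives
\[
\int_{\Omega\cap5B^x}(|G|-t)_+\,dy\le12\kappa t\,|U_{k-1}|\le c\,\eps t\,|E\cap B^x| .
\]
By Vitali's lemma there are countably many disjoint balls $B^x$ whose dilates $5B^x$ cover $E'$. Summing over them, we get
\[
\int_{E'}(|G|-t)\,dy\le c\,\eps t\,|E| .
\]
By Chebyshev's inequality, the part of $E'$ where $|G|>(1+2c\eps)t$ has measure at most $\frac12|E|$. Almost every point of $E\setminus E'$ lies in $\{f^*>t\}$. This proves \eqref{eq:level} with $c_2=2c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlin}]
Let $\delta:=\min\{\eps_0,1/(6c_2)\}$. Then \eqref{eq:H} holds with $\eps=\delta/q$. The case $q=p$ is \eqref{eq:energy}. For $q>p$ put $\gamma:=2q/p>2$ and $\theta:=1+c_2\eps$. Then
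\[
\theta^\gamma\le e^{2c_2\delta/p}\le e^{1/3}<\tfrac32 .
\]
For $L>0$ the quantity
\[
I(L):=\gamma\int_0^Lt^{\gamma-1}|\{|G|>t\}|\,dt=\int_\Omega\min\{|G|,L\}^\gamma\,dx
\]
is finite. Multiplying \eqref{eq:level} by $\gamma t^{\gamma-1}$ and integrating over $(0,L)$ gives
\[
\tfrac23I(L)\le\theta^{-\gamma}I(\theta L)\le\tfrac12I(L)+\int_\Omega(f^*)^\gamma\,dx .
\]
We absorb $\frac12I(L)$ and let $L\to\infty$ to obtain
\[
\int_\Omega|\bbM\nabla u|^q\,dx=\int_\Omega|G|^\gamma\,dx\le6\int_\Omega(f^*)^\gamma\,dx .
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By \eqref{eq:density} and \eqref{eq:energy},
\[
(f^*)^2\lesssim\eps^{-2}\,\frac{|\Omega|}{R^n}\fint_\Omega|\bbM F|^p\,dx+\eps^{-2p'}\mathcal M\big(\chi_\Omega|\bbM F|^p\big).
\]
Since $\gamma/2=q/p>1$, Jensen's inequality and the maximal theorem give
\[
\int_\Omega(f^*)^\gamma\,dx\le C(n,p,\Lambda,q,|\Omega|/R^n)\int_\Omega|\bbM F|^q\,dx .
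\]
In view of \eqref{eq:M}, this proves \eqref{eq:CZ}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lin}}

\begin{proof}
Take $\delta$ from Theorem~\ref{thm:nonlin} with $p=2$. Since $\log\bbM=\frac12\log\bbA$, that theorem covers $q\ge2$. If $1<q<2$, then $\eps=\delta/q'$, so it applies with the exponent $q'$. Given $Z\in L^{q'}(\Omega;\R^n)$, let $w$ solve \eqref{eq:lap} with datum $\bbM^{-1}Z$. Then $\|\bbM\nabla w\|_{L^{q'}}\le C\|Z\|_{L^{q'}}$. We test the equation for $w$ with $u$ and the equation for $u$ with $w$:
\[
\int_\Omega Z\cdot\bbM\nabla u\,dx=\int_\Omega\bbM\nabla w\cdot\bbM\nabla u\,dx=\int_\Omega\bbM F\cdot\bbM\nabla w\,dx
\le C\|\bbM F\|_{L^q}\|Z\|_{L^{q'}} .
\]
The supremum over $\|Z\|_{L^{q'}}\le1$ gives \eqref{eq:CZ}.
\end{proof}

For $q<2$, a datum $F\in L^q_\omega\setminus L^2_\omega$ need not have a solution of finite energy. By \eqref{eq:CZ}, the linear map $F\mapsto u$ extends by density from $L^2_\omega$ to $L^q_\omega$. So every such $F$ has a distributional solution $u\in W^{1,1}_0(\Omega)$ which satisfies \eqref{eq:CZ}.

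\section{Sharpness and Comparison}\label{sec:remarks}

\subsection{Dependence on the Parameters}

The order $1/q$ of the smallness conditions is optimal. This is shown for the weight in \cite[Section~4]{BDGP22} and for the boundary, by a reentrant corner, in \cite[Section~4.1]{BBDL23}.

The dependence of $C$ on $R$ is left implicit in the statements of \cite{BBDL23} and appears at the end of the proof of the non-linear theorem there. It cannot be dropped. On a ball, every mollified uniformly elliptic coefficient satisfies the hypotheses for some $R$. A constant independent of $R$ would pass to the limit and give \eqref{eq:CZ} for all $q$ and all measurable uniformly elliptic coefficients, contrary to the example in \cite{Mey63}.

\subsection{Comparison to the Proof of Balci, Byun, Diening and Lee}

The Fefferman--Stein inequality used in \cite{BBDL23} applies to a function on $\R^n$ that is already known to be in $L^q$. That proof therefore works with the cut-off function $u\eta^{p'}$ and estimates the additional terms in its equation. It then needs a second reverse H\"older argument for the lower-order terms, a removal of the a priori assumption, the interior theorem of \cite{BDGP22} and a final covering. Proposition~\ref{prop:level} makes all of these steps unnecessary.

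The decay estimate is also shorter here. Lemma~\ref{lem:comp} treats the weight and the boundary together and uses only \eqref{eq:AV}. No Lipschitz bound for the comparison function is needed, and \eqref{eq:SP} replaces the theory of Muckenhoupt weights. Gehring's lemma is applied only to the homogeneous solution $v$, so exponents close to $p$ need no separate argument.

Finally, it is essential that the oscillations in \eqref{eq:decay} are taken relative to $\Omega$. For $u(x)=x_n$ in the upper half-space, the zero extension of $V(\nabla u)$ has the same positive oscillation on every ball centered on the boundary. The boundary decay estimate in Section~3.3 of the January 2022 arXiv version of \cite{BBDL23} is formulated for the zero extension, and this example shows that it needs such a modification.

\end{document}
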